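\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Ic}[1]{\mathbf{I}_{#1,\mathrm{c}}}
\newcommand{\LC}{\mathbf{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\qq}[1]{\llbracket #1\rrbracket}
\newcommand{\rr}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\ve}{v}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fill}{Fill}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
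\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lipschitz Chain Approximation in Lipschitz Connected Spaces:\\ a Sharp Condition and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integral $n$-current in a complete Lipschitz $(n-1)$-connected space is a limit of Lipschitz chains in normal mass, provided that a pointwise version of the logarithm of the Nagata dimension is in $L^{n-2}$ on the current and in $L^{n-3}$ on its boundary. Both exponents are optimal. In particular, Lipschitz connectedness alone suffices if and only if $n\le 2$. This answers a question of Basso, Wenger and Young.
\end{abstract}

\tableofcontents

\section{Introduction}

Federer and Fleming proved that Lipschitz chains are dense among the integral currents of $\R^N$ with respect to the normal mass $\N(T)=\M(T)+\M(\partial T)$, see Theorem~5.8 in \cite{FF}. This has been extended to three classes of metric spaces. Goldhirsch \cite{Go} treats compactly supported currents in locally compact spaces in which every point has a neighborhood $U$ with \emph{property $L$}. This means that a Lipschitz map into $U$, defined on a compact subset of an arbitrary metric space, always has a Lipschitz extension to a neighborhood of that subset. Basso, Wenger and Young \cite[Corollary~1.5]{BWY} treat $n$-currents in complete spaces that have finite Nagata dimension and are \emph{Lipschitz $(n-1)$-connected}: for $l\le n-1$, every $\lambda$-Lipschitz map on $S^l$ has a $C\lambda$-Lipschitz extension to the ball. Stadler \cite{St} treats all CAT(0) spaces, and also controls parametrized volumes.

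Basso, Wenger and Young leave open whether their assumption on the dimension can be dropped. We show that it can be dropped if and only if $n\le2$. For $n\ge3$ we replace it by an integrability condition with optimal exponents. Our extension hypothesis involves only domains of dimension $n$.

\begin{definition}\label{def-Ln}
A metric space $X$ has \emph{property $L_n$ at $x$} if there are a neighborhood $U$ of $x$ and $L\ge1$ such that every $\lambda$-Lipschitz map from a compact subset of $\R^n$ to $U$ has an $L\lambda$-Lipschitz extension $\R^n\to X$.
\end{definition}

Property $L_n$ implies property $L_k$ for $k\le n$. A complete Lipschitz $(n-1)$-connected space has property $L_n$ with $U=X$, see \cite{LS}.

\begin{definition}\label{def-dim}
Let $\gamma\ge1$. A set $A$ is \emph{$m$-admissible} if for every $s>0$ it has a covering by subsets of diameter at most $\gamma s$ such that every set of diameter at most $s$ meets at most $2^m$ of them. A \emph{dimension function} on $X$, with constant $\gamma$, is a function
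\[
\dd(x)=\inf\{m\ge1 : x\in A_m\}\in[1,\infty],
\]
where $A_m\subset X$ is closed, possibly empty, and $m$-admissible for $m=1,2,\dots$. A finite Borel measure $\mu$ has a \emph{finite moment of order $q>0$} if $\int\dd^q\,d\mu<\infty$ for some dimension function $\dd$. For $q\le0$ this is regarded as no condition.
\end{definition}

Thus $A$ is $m$-admissible if it has Nagata dimension less than $2^m$ with constant $\gamma$. In a space of finite Nagata dimension all moments are finite. In an arbitrary space the condition is mild. An integral current is a sum of uniformly bi-Lipschitz pieces $T_1,T_2,\dots$, and $\|T\|$ has a finite moment of order $q$ as soon as $\sum_i\M(T_i)(\log i)^q<\infty$.

We write $\I_n(X)$, $\Ic{n}(X)$ and $\LC_n(X)$ for the groups of integral currents, compactly supported integral currents, and currents induced by Lipschitz chains.

\begin{theorem}[$\N$-Approximation]\label{thm-main}
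Let $n\ge1$, let $X$ be a metric space, and let $T\in\Ic{n}(X)$. Suppose that every $x\in\spt(T)$ has an open neighborhood $U$ for which one of the following holds.
\begin{itemize}
\item[(a)] $X$ has property $L_n$ at $x$, and $\|T\|\rr U$ and $\|\partial T\|\rr U$ have finite moments of order $n-2$ and $n-3$, respectively.
\item[(b)] $U$ has property $L$.
\end{itemize}
Then for every $\e>0$ there is $P\in\LC_n(X)$, supported in the $\e$-neighborhood of $\spt(T)$, with $\N(T-P)<\e$.
\end{theorem}

The substance is in (a). Alternative (b) is a by-product of the proof and gives Goldhirsch's theorem without local compactness. The next statement contains the result of \cite{BWY}.

\begin{corollary}\label{cor-complete}
Let $X$ be complete with property $L_n$ at every point, and let $T\in\I_n(X)$. If $\|T\|$ and $\|\partial T\|$ have finite moments of order $n-2$ and $n-3$, then the conclusion of Theorem~\ref{thm-main} holds. For $n\le2$ it holds for every $T\in\I_n(X)$.
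\end{corollary}

Additional structure can make the moment condition unnecessary, as (b) and Stadler's theorem show; for $n\ge3$ we do not recover the latter. Lipschitz connectedness, even in all dimensions, cannot.

\begin{theorem}[Failure of $\N$-Approximation]\label{thm-counter}
For every $n\ge3$ there are a compact geodesic space $X$, which is Lipschitz $l$-connected for every $l$, a cycle $T\in\I_n(X)$, and $\e_0>0$ with the following properties.
\begin{itemize}
\item[(1)] $\N(T-P)\ge\e_0$ for all $P\in\LC_n(X)$.
\item[(2)] There is a dimension function with $\|T\|(\{\dd>t\})=O(t^{2-n})$. In particular, $\|T\|$ has finite moments of all orders $q<n-2$.
\item[(3)] $T=\partial S$ for some $S\in\I_{n+1}(X)$ such that all moments of $\|S\|$ are finite.
\item[(4)] There are cycles $Z_j\in\LC_{n-1}(X)$ which bound integral currents with mass tending to $0$, whereas every $P\in\LC_n(X)$ with $\partial P=Z_j$ has $\M(P)\ge\e_0$.
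\end{itemize}
\end{theorem}

By (1) and (2), the exponent $n-2$ in Theorem~\ref{thm-main} cannot be lowered for any $n\ge3$, and $L^{n-2}$ cannot even be replaced by weak $L^{n-2}$. By (1) and (3) in dimension $n-1$, the same holds for the exponent $n-3$ when $n\ge4$. By (4), filling volumes defined by currents and by Lipschitz chains need not be comparable.

The outer scheme of the proof of Theorem~\ref{thm-main} is that of \cite{FF,Go,BWY,St}: approximate in mass, repair the boundary, and do this in two consecutive dimensions. As in \cite{DP,Go}, finite dimensional projections in $l^\infty$ give a chain close to $X$ that repairs the boundary. The new step is to move this chain into $X$ when there is no retraction (Proposition~\ref{prop-key}). We use the random partitions of \cite{CKR,FRT}, which were brought into Lipschitz extension theory in \cite{LN} and related to the Nagata dimension in \cite{NS}. Rounding an $n$-chain at a single scale costs a factor $\dd^n$. Cutting it along random balls and coning off the cuts saves one power. Spreading the radii over many scales saves a second one, because logarithms of doubling ratios telescope.

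The counterexample rests on two classical facts. Straight hyperbolic simplices of dimension at least two have bounded volume \cite{Gr82}, and congruence coverings have logarithmically large systole, as in \cite{BS}. We arrange such coverings in a chain that shrinks to a point. On a space built around this chain we then find a bounded form for which Stokes' formula holds on all Lipschitz chains but fails on $T$.

\section{Preliminaries}

We denote closed balls by $B(x,r)$ and the open $\e$-neighborhood of a set $A$ by $A_\e$. Up to Section~\ref{sec-approx}, the implicit constants in $\lesssim$ depend only on the dimensions and on the constants $L$, $\gamma$, $\beta$ in the hypotheses.

\subsection{Metric Currents}

We use the currents of \cite{AK}, with the usual convention that mass measures are tight. The group $\Ic{k}(X)$ is the union of the groups $\I_k(K)$ over compact $K\subset X$, so it is defined for every metric space. We need the following known facts, in which $k\ge1$.

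\begin{itemize}
\item[(F1)] An integer rectifiable $k$-current $T$ is a mass convergent sum $\sum_i\theta_i f_{i\#}\qq{K_i}$. Here $\theta_i\in\Z$, the sets $K_i\subset\R^k$ are compact, and the maps $f_i\colon K_i\to\spt(T)$ are $C_k$-bi-Lipschitz with disjoint images. Up to factors depending on $k$, the measure $\|T\|$ equals $\sum_i|\theta_i|f_{i\#}(\mathcal L^k\rr K_i)$. See \cite[Lemma~4.1, Theorem~4.5]{AK} and \cite[Lemma~4]{Ki}, combined with John's theorem.

\item[(F2)] Let $T\in\I_k(X)$ and let $\varrho$ be a $1$-Lipschitz function. For almost every $t$, the current $T\rr\{\varrho\le t\}$ is integral with boundary $(\partial T)\rr\{\varrho\le t\}+\langle T,\varrho,t\rangle$. Moreover $\int_a^b\|\langle T,\varrho,t\rangle\|\,dt\le\|T\|\rr\{a<\varrho<b\}$. See \cite[Theorems~5.6 and 5.7]{AK}.

\item[(F3)] A cycle $Z\in\Ic{k}(E)$ in a Banach space bounds some $S\in\Ic{k+1}(E)$ with $\M(S)\le C_k\M(Z)^{(k+1)/k}$, supported within distance $C_k\M(Z)^{1/k}$ of $\spt(Z)$. See \cite[Theorem~1.2, Lemma~3.4]{We}; the lower density bound in the proof of that lemma shows that $\spt(S)$ is compact.

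\item[(F4)] Let $V$ be a finite dimensional normed space, triangulated by a dilate of a fixed periodic triangulation. If $R\in\Ic{k}(V)$ has simplicial boundary, then $\partial R$ bounds a simplicial chain of mass at most $C_V\M(R)$ in the union of the simplices meeting $\spt(R)$. The constant is independent of the dilation. This is the deformation theorem of \cite{FF}, in the form of \cite[Theorem~A.2]{BWY}.

\item[(F5)] If $K$ is a compact subset of a space $l^\infty(J)$ and $\e>0$, then there is a $1$-Lipschitz map from $K$ to a finite dimensional subspace that moves points by at most $\e$. This is the metric approximation property; see \cite{DP}.
\end{itemize}

\subsection{Singular and Discrete Chains}

A \emph{singular chain} is a finite integer combination $p=\sum p_\sigma\sigma$ of Lipschitz maps $\sigma\colon\Delta^k\to X$. It induces a current $\qq p\in\LC_k(X)$. A \emph{discrete chain} in a metric space $Y$ is an element $c=\sum c_\sigma\sigma$ of the group $C_k(Y)$ of oriented simplicial chains of the full simplex on $Y$. So the generators $[x_0,\dots,x_k]$ are alternating, and vanish if a vertex is repeated. We identify a discrete simplex with its vertex set when convenient. The \emph{costs} of $p$ and $c$ are
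\[
|p|=\sum|p_\sigma|\Lip(\sigma)^k,\qquad |c|=\sum|c_\sigma|\diam(\sigma)^k,
\]
where $0^0=1$. Note that $\M(\qq p)\lesssim|p|$. For a function $w$, we write $w(\sigma)$ for its supremum on $\sigma$, and define $|p|_w$ and $|c|_w$ by inserting the factor $w(\sigma)$. We also put
\[
\#c=\sum|c_\sigma|,\qquad \|c\|_\eta=\sum|c_\sigma|(\eta+\diam\sigma)^k .
\]

Recording the vertices of each simplex gives a chain map $\ve$ from singular to discrete chains, with $|\ve p|_w\lesssim|p|_w$. The edgewise subdivision \cite{EG} cuts $\Delta^k\cong\{1\ge t_1\ge\dots\ge t_k\ge0\}$ into $N^k$ simplices along the hyperplanes $Nt_i\in\Z$ and $N(t_i-t_j)\in\Z$. It defines a chain map $\sd_N$ on singular chains which multiplies Lipschitz constants by $O(1/N)$. We have $\qq{\sd_Np}=\qq p$, $\sd_N\sd_m=\sd_{Nm}$ and $|\sd_Np|_w\lesssim|p|_w$.

The cone $x*[x_0,\dots,x_k]=[x,x_0,\dots,x_k]$ satisfies $\partial(x*z)=z$ for every cycle $z$. In degree zero, cycles are required to have coefficient sum zero. We fix a total order on $Y$ and denote the first vertex of $\sigma$ by $x_\sigma$. If $g$ is a map on vertices and $z$ is a cycle, then $gz-z$ bounds the \emph{prism} obtained by replacing each increasing simplex $[x_0,\dots,x_k]$ of $z$ with $\sum_i(-1)^i[x_0,\dots,x_i,gx_i,\dots,gx_k]$.

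\subsection{Dimension Functions}\label{sec-dimfun}

A union of two $m$-admissible sets is $(m+1)$-admissible, with the larger of the two constants. Hence finiteness of a moment passes to finite sums of measures. It clearly passes to smaller measures and to lower orders.

A set is \emph{$N$-doubling} if each subset of diameter at most $r$ is covered by $N$ sets of diameter at most $r/2$. Doubling constants are subadditive under unions. A $2^m$-doubling set is $3m$-admissible with $\gamma=1$: use the balls of radius $s/2$ around a maximal $s/2$-separated subset.

\section{Lipschitz Extensions}

In this section we pass between currents, singular chains and discrete chains.

\begin{lemma}\label{lem-realize}
Let $X$ have property $L_n$ at $o$. There are $\rho_0>0$ and $C=C(n,L)$ such that the following holds for $Y=B(o,\rho)$, $\rho\le\rho_0$.
\begin{itemize}
\item[(1)] In degrees at most $n$ there is a chain map $\Lambda$ from $C_*(Y)$ to singular chains in $B(o,C\rho)$. Up to sign, it sends each simplex $\sigma$ to a $C\diam(\sigma)$-Lipschitz simplex with the same vertices.
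\item[(2)] Let $1\le k\le n$, let $z$ be a singular $(k-1)$-cycle in $Y$ with $\rho$-Lipschitz simplices, and let $c\in C_k(Y)$ satisfy $\partial c=\ve z$. Then $z=\partial p$ for a singular chain $p$ in $B(o,C\rho)$ with $|p|\le C|c|+C\sum|z_\sigma|\Lip(\sigma)^k$.
\end{itemize}
\end{lemma}

\begin{proof}
We define $\Lambda(x_0,\dots,x_l)\colon\Delta^l\to X$ for all ordered tuples, with repetitions allowed, by induction on $l$. The maps attached to the faces form a map on $\partial\Delta^l$ with Lipschitz constant $\lesssim\diam\{x_0,\dots,x_l\}$, and we extend it. If $\rho_0$ is small, all these maps stay in the set $U$ of Definition~\ref{def-Ln}. Writing oriented simplices in increasing order gives (1).

For (2), let $z'$ be the chain of ordered vertex tuples of $z$. The same induction attaches to each simplex $\sigma$ of $z$, and to each iterated face, a homotopy from $\sigma$ to $\Lambda$ of its vertex tuple. These homotopies are compatible with faces and have Lipschitz constant $\lesssim\Lip(\sigma)$. Triangulating them gives a filling of $z-\Lambda z'$ of cost $\lesssim\sum|z_\sigma|\Lip(\sigma)^k$.

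For a tuple $t=(x_0,\dots,x_l)$, let $\bar t$ be its signed increasing rearrangement, or $0$ if it has a repetition. The recursion $ht=x_0*(t-\bar t-h\partial t)$ defines a chain homotopy between the chain maps $t\mapsto t$ and $t\mapsto\bar t$. The chain $ht$ consists of boundedly many tuples formed from the entries of $t$. So $\Lambda hz'+\Lambda c$ fills $\Lambda z'$ at the required cost.
\end{proof}

Part (1) of the next statement is the usual mass approximation, compare \cite{Go,BWY,St}. In part (2) we pass to graphs so that the error has a small moment. A related lifting is used in \cite{St}. We give $X\times\R^k$ the maximum metric and identify $X$ with $X\times\{0\}$.

\begin{proposition}[$\M$-Approximation]\label{prop-mass}
Let $U\subset X$ be as in Definition~\ref{def-Ln}, let $1\le k\le n$, let $T\in\Ic{k}(X)$ be supported in $U$, and let $\delta>0$.
\begin{itemize}
\item[(1)] For every bounded Lipschitz function $w\ge1$ there is a singular chain $p$ in $\spt(T)_\delta$ with $\M(T-\qq p)<\delta$ and $|p|_w\le C\int w\,d\|T\|$.
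\item[(2)] Let $q\ge0$ and $\int\dd^q\,d\|T\|<\infty$. There are a singular chain $p$ in the $\delta$-neighborhood of $\spt(T)$ in $X\times\R^k$, and a dimension function $\tilde\dd$ on $X\times\R^k$ with the same constant as $\dd$, such that $\int\tilde\dd^q\,d\|T-\qq p\|<\delta$ and $|p|\le C\,\M(T)$.
\end{itemize}
Here $C=C(n,L)$.
\end{proposition}

\begin{proof}
(1) Keep finitely many terms in (F1), so that the others have small total mass. Extend their charts $f_i$ to $\R^k$ with Lipschitz constants $\lesssim1$. Let $Q_i$ be the union of the cubes of a fine grid that meet $K_i$. Triangulate the cubes in the standard way and put $p=\sum\theta_if_i|_{Q_i}$. Then $|p|_w\lesssim\sum|\theta_i|\int_{Q_i}w\circ f_i$, and $\mathcal L^k(Q_i\setminus K_i)\to0$ as the grid is refined. This proves (1).

(2) Now keep so many terms that the others contribute little to $\int\dd^q\,d\|T\|$. Extend the inverse of each retained chart to a map $\psi_i\colon X\to\R^k$ with $\Lip(\psi_i)\lesssim1$, and put
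\[
\tilde f_i(t)=\big(f_i(t),\,t-\psi_i(f_i(t))\big),\qquad t\in\R^k.
\]
This map equals $f_i$ on $K_i$ and has Lipschitz constant $\lesssim1$. It has the Lipschitz left inverse $(x,u)\mapsto u+\psi_i(x)$. So the finite union of the sets $\tilde f_i(\R^k)$ is closed and doubling. By Section~\ref{sec-dimfun}, there is a dimension function $\tilde\dd$, with the same constant, which is bounded on this union and at most $\dd+1$ on $X$. Now refine the grid as in (1), with $\tilde f_i$ in place of $f_i$.
\end{proof}

\begin{lemma}\label{lem-discretize}
Let $E=l^\infty(J)$, let $k\ge1$ and $R\in\Ic{k}(E)$, and let $z$ be a singular cycle with $\qq z=\partial R$. Let $K$ be the union of $\spt(R)$ and the image of $z$. Let $w\ge1$ be bounded and Lipschitz on $E$, and let $\eta,\delta>0$. Then for arbitrarily large $N$ there is $c\in C_k(K_\eta)$ with
\[
\partial c=\ve\sd_Nz,\qquad |c|_w\le C_k\int w\,d\|R\|+\delta .
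\]
\end{lemma}

\begin{proof}
Let $\pi\colon K\to V$ be given by (F5) with $\e=1/m$. The affine homotopy gives a singular chain $h$ with $\partial h=\sd_mz-\pi\sd_mz$. It has $O(m^{k-1})$ simplices with Lipschitz constant $O(1/m)$. Fix $m>4/\eta$ so large that $|h|_w$ is small compared to $\delta$ and $\int w\,d\|\pi_\#R\|\le2\int w\,d\|R\|$.

By Whitney's extension, $V$ has property $L_k$ with $U=V$ and a constant depending only on $k$. Proposition~\ref{prop-mass}(1) gives a singular chain $p$ in $V\cap K_{\eta/2}$ with $|p|_w\lesssim\int w\,d\|R\|$, such that $R'=\pi_\#R-\qq p$ has arbitrarily small mass. We make $\M(R')$ small in terms of $\delta$, $V$ and $\sup w$. Put $z'=\pi\sd_mz-\partial p$, so that $\partial R'=\qq{z'}$.

The cycle $\sd_lz'$ has $O(l^{k-1})$ simplices with Lipschitz constant $O(1/l)$. Triangulate $V$ with mesh $A/l$, and let $g$ send each point to a vertex at which its barycentric coordinate is maximal. If the constant $A$ is large, independently of $l$, then $g$ sends the vertices of each simplex of $\sd_lz'$ into one simplex of the triangulation. So $z''=g\ve\sd_lz'$ is a simplicial cycle.

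By the affine homotopy, $z''$ bounds a current of mass at most $\M(R')+O(1/l)$. By (F4), it bounds a simplicial chain $c'$ with $|c'|\le C'_V\M(R')+O(1/l)$. A prism $c''$ of cost $O(1/l)$ fills $\ve\sd_lz'-z''$. For large $l$ all of these lie in $K_\eta$, and $c=\ve\sd_l(h+p)+c'+c''$ has the required properties with $N=lm$.
\end{proof}

\section{Discrete Fillings}

The aim of this section is Proposition~\ref{prop-key}, which moves a discrete chain from a small neighborhood of a set into the set. No extension property is used here, and the sets $A_m$ need not be closed.

\subsection{Random Partitions}

The following is a weighted version of the partitions in \cite{CKR,FRT}.

\begin{lemma}\label{lem-random}
Let $Y$ be a finite subset of a metric space $E$, and let $A_m\subset E$ be $m$-admissible. Let $\rho>0$, and let $\nu$ be a probability measure on $Y$ with $\nu(B(x,\rho))>0$ for all $x\in Y$. There is a random map $g\colon Y\to Y$ with $d(gx,x)\le16\gamma\rho$ and $\Prob(gx\ne gy)\lesssim e(x)\,d(x,y)/\rho$, where
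\[
e(x)=\min\Big\{1+\log_2\frac{\nu(B(x,16\rho))}{\nu(B(x,\rho))},\ \inf\{m: d(x,A_m)<\rho\}\Big\}.
\]
\end{lemma}

\begin{proof}
We form a finite weighted family of sets. For each $m$ that realizes the infimum at some $x\in Y$, take a covering of $A_m$ with $s=10\rho$. Keep the members within distance $4\rho$ of $Y$ and give each the weight $4^{-m}$. Add the singletons $\{y\}$, $y\in\spt\nu$, with weights $\nu(\{y\})/\nu(B(y,8\rho))$.

Let $F_x(t)$ be the total weight of the members at distance at most $t$ from $x$. Each of the two kinds contributes at most $1$ to $F_x(4\rho)$. Moreover $F_x(\rho)\ge\nu(B(x,\rho))/\nu(B(x,9\rho))$, and $F_x(\rho)\ge4^{-m}$ if $m$ realizes the infimum at $x$. Hence $\log(F_x(4\rho)/F_x(\rho))\lesssim e(x)$.

Order the members by independent exponential variables whose rates are the weights, and choose $t$ uniformly in $[2\rho,3\rho]$. Assign to $x$ the first member at distance at most $t$. Let $gx$ be a point of $Y$, fixed in advance for that member, at distance at most $3\rho$ from it. Then $d(gx,x)\le16\gamma\rho$.

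We may assume that $r=d(x,y)\le\rho$. If the first member within distance $t+r$ of $x$ is within distance $t-r$ of $x$, then $gx=gy$. Therefore
\[
\Prob(gx\ne gy)\le\frac1\rho\int_{2\rho}^{3\rho}\log\frac{F_x(t+r)}{F_x(t-r)}\,dt\le\frac{2r}\rho\log\frac{F_x(4\rho)}{F_x(\rho)}.\qedhere
\]
\end{proof}

We obtain $\nu$ from covering numbers. Suppose that for every integer $j\ge a\ge0$ the set $Y$ is covered by $N_j$ balls of radius $2^{-j}$ centered in $Y$. Average the uniform measures on the centers with weights $2^{a-j-1}$. The resulting probability measure satisfies
\begin{equation}\label{eq-nu}
\nu(B(x,2^{-j}))\ge2^{-j-1}/N_j\qquad(x\in Y,\ j\ge a).
\end{equation}

\subsection{Homotopies}

For $\eta\ge0$ and a nonempty set $F$, put $\lambda_F(c)=\sum|c_\tau|\,(\eta+\diam\tau+d(\tau,F))$.

\begin{lemma}\label{lem-anchor}
Let $F$ have at most $n+1$ points. Every discrete cycle $z$ of dimension between $1$ and $n$ bounds a chain $c$ with $\lambda_F(c)\lesssim\lambda_F(z)$ whose vertices belong to $z$ or to $F$.
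\end{lemma}

\begin{proof}
Let $\pi$ be a nearest point map to $F$. Both $\pi z$ and the prism between $z$ and $\pi z$ have $\lambda_F\lesssim\lambda_F(z)$. If $F$ is a point, then $\pi z=0$. Otherwise let $F'$ be $F$ with one point removed. Every simplex of $\pi z$ meets $F'$, so $\lambda_{F'}(\pi z)=\lambda_F(\pi z)$. Since $\lambda_F\le\lambda_{F'}$, induction on the size of $F$ finishes the proof.
\end{proof}

Let $Y_0\subset Y$ be finite metric spaces, let $a\le b$ be integers, and put $\eta=2^{-b}$. Suppose that for $a\le i\le b$ we have functions $e_i\ge1$ and random maps $g_i\colon Y_0\to Y$ with
\begin{equation}\label{eq-g}
d(g_ix,x)\le\beta2^{-i},\qquad\Prob(g_ix\ne g_iy)\le\beta\,e_i(x)\,2^id(x,y).
\end{equation}
Take independent copies $g_i^0,\dots,g_i^n$ of each $g_i$. In degrees $l\le n$, define chain maps $\varphi_i\colon C_l(Y_0)\to C_l(Y)$ by
\[
\varphi_i[x]=[g_i^0x],\qquad\varphi_i\sigma=g_i^l(x_\sigma)*\varphi_i\partial\sigma .
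\]
The chain $\varphi_i\sigma$ has boundedly many simplices, and their vertices are within distance $\beta2^{-i}$ of $\sigma$. If $g_i=\id$, then $\varphi_i=\id$.

\begin{lemma}\label{lem-homotopy}
For $a\le j\le b$ there are random homomorphisms $K_j\colon C_l(Y_0)\to C_{l+1}(Y)$, $l\le n$, with $\partial K_j+K_j\partial=\varphi_b-\varphi_j$. For every $l$-simplex $\sigma$ of diameter $s$,
\begin{gather*}
\Ex\,\#\varphi_j\sigma\lesssim\big(e_j(\sigma)2^js\big)^l,\qquad\|K_j\sigma\|_\eta\lesssim(s+2^{-j})^{l+1},\\
\Ex\,\|K_j\sigma\|_\eta\lesssim s^{l+1}+s^l\sum_{i=j}^b2^{-i}e_i(\sigma)^l .
\end{gather*}
\end{lemma}

\begin{proof}
Write $\partial\sigma=\sum_\tau\e_\tau\tau$ and $p_i=e_i(\sigma)2^is$. The map $g_i$ is nonconstant on $\sigma$ with probability $\lesssim p_i$.

\emph{One scale.} We claim that $\Ex\,\#\varphi_i\partial\sigma\lesssim p_i^l$ for $l\ge1$. This is clear for $l=1$. For $l\ge2$ we have $\varphi_i\partial\sigma=\sum\e_\tau\,g_i^{l-1}(x_\tau)*\varphi_i\partial\tau$. As $\partial\partial\sigma=0$, this vanishes when $g_i^{l-1}$ is constant on $\sigma$. The chains $\varphi_i\partial\tau$ are independent of $g_i^{l-1}$, so the claim follows by induction. It implies the first estimate.

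\emph{Two consecutive scales.} With further independent copies $h^0,\dots,h^n$ of $g_i$, define recursively
\[
G\sigma=\varphi_{i+1}\sigma-\varphi_i\sigma-H_i\partial\sigma,\qquad H_i\sigma=h^l(x_\sigma)*G\sigma,
\]
omitting $H_i\partial\sigma$ for $l=0$. Inductively $G\sigma$ is a cycle, and $\partial H_i+H_i\partial=\varphi_{i+1}-\varphi_i$. If $h^{l-1}$ is constant on $\sigma$, then $H_i\partial\sigma$ is a cone over $G\partial\sigma=\varphi_{i+1}\partial\sigma-\varphi_i\partial\sigma$. In any case $\#H_i\partial\sigma\le\sum_\tau\#G\tau$, and the chains $G\tau$ are independent of $h^{l-1}$. By the claim and induction,
\[
\Ex\,\#H_i\sigma\le\Ex\,\#G\sigma\lesssim(p_i+p_{i+1})^l .
\]
Also $\#H_i\sigma\lesssim1$, and the vertices of $H_i\sigma$ are within distance $\beta2^{-i}$ of $\sigma$.

\emph{All scales.} We use $H_i\sigma$ only at scales larger than $\sigma$. Let $i(\sigma)$ be the largest $i\in[j,b]$ with $2^{-i}\ge s$, or $j$ if there is none. We look for $K_j$ in the form
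\[
K_j\sigma=A\sigma+\sum_{j\le i<i(\sigma)}H_i\sigma,
\]
where $\lambda_\sigma(A\sigma)\lesssim s$ and the vertices of $A\sigma$ are within distance $\lesssim s$ of $\sigma$. Suppose that this has been done in lower dimensions. Then $\varphi_b\sigma-\varphi_j\sigma-K_j\partial\sigma$ is a cycle, and the homotopy identity asks that $A\sigma$ fill the cycle
\[
z=\varphi_b\sigma-\varphi_{i(\sigma)}\sigma-\sum_\tau\e_\tau\Big(A\tau+\sum_{i(\sigma)\le i<i(\tau)}H_i\tau\Big).
\]
If $i(\sigma)=b$, which includes all vertices, we take $A\sigma=0$; inductively $z=0$ in this case. Otherwise $\eta\le2^{-i(\sigma)-1}<s$. Each term $H_i\tau$ in $z$ has $\diam\tau\le2^{-i}$, and so $\lambda_\sigma(H_i\tau)\lesssim2^{-i}$. Summing a geometric series gives $\lambda_\sigma(z)\lesssim s$, and Lemma~\ref{lem-anchor} provides $A\sigma$.

It follows that $\|A\sigma\|_\eta\lesssim s^{l+1}$. For $j\le i<i(\sigma)$ we have $\|H_i\sigma\|_\eta\lesssim2^{-i(l+1)}\#H_i\sigma$. The two bounds on $\#H_i\sigma$ now give the two bounds on $K_j\sigma$.
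\end{proof}

\subsection{Thin Balls}

For a discrete chain $c$, let $c_{x,t}$ be the part of $c$ formed by the simplices with a vertex in $B(x,t)$. The next lemma is a discrete form of the cutting argument in \cite{Gr83,We}. As in \cite{Al}, we apply it to an extremal cycle.

\begin{lemma}\label{lem-thin}
For every $k\ge1$ there are $\kappa_k,C_k>0$ such that the following holds in every finite metric space $Y$.
\begin{itemize}
\item[(1)] Let $x$ be a vertex of $c\in C_k(Y)$, suppose that $B(x,r)$ contains no vertex of $\partial c$, and let $0<\vartheta\le1$. If $|c_{x,r}|\le\kappa_k\vartheta^{k-1}r^k$, then there are $t\in(0,r]$ and $\hat c\in C_k(Y)$ with $\partial\hat c=\partial(c_{x,t})$ and $|\hat c|\le\vartheta|c_{x,t}|$.
\item[(2)] Every cycle $z\in C_k(Y)$ bounds a chain in $Y$ of cost at most $C_k|z|^{(k+1)/k}$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (1) and then (2), by induction on $k$.

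(1) Put $V(t)=|c_{x,t}|$. For $t\le r$, no simplex of $\partial(c_{x,t})$ has a vertex in $B(x,t)$. So a simplex $\sigma$ of $c$ contributes at most one face, and does so only for $t$ in an interval of length at most $\diam\sigma$. Hence
\[
\int_0^{r'}|\partial(c_{x,t})|\,dt\le V(r')\qquad(r'\le r).
\]
If $k=1$ and $\kappa_1=1/2$, then $\partial(c_{x,t})=0$ for some $t$, and we take $\hat c=0$.

Let $k\ge2$ and suppose that (1) fails. By (2) in dimension $k-1$, we have $\vartheta V(t)\le C_{k-1}|\partial(c_{x,t})|^{k/(k-1)}$ for all $t\le r$. Choose $t\in[r'/2,r']$ with $|\partial(c_{x,t})|\le2V(r')/r'$. Then $\theta(t)=V(t)/t^k$ satisfies $\theta(r'/2)\le C\vartheta^{-1}\theta(r')^{k/(k-1)}$. If $\kappa_k$ is small, the sequence $\theta(2^{-i}r)$ is therefore nonincreasing. This contradicts $V(t)\ge V(0)>0$.

(2) Let $\Fill(z)$ be the least cost of a filling. There are finitely many nonzero cycles with cost below a given bound. It suffices to treat one, $z$, that maximizes $\Fill(z)/|z|^{(k+1)/k}$ among them. Rescale so that $|z|=1$.

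Suppose that $|z_{x,r}|\le\kappa r^k$ for a vertex $x$, some $r\le1$, and a small constant $\kappa$. Apply (1) with $\vartheta=1/2$ and put $u=|z_{x,t}|\in(0,\kappa]$. Then $z$ is the sum of the cycles $z_{x,t}-\hat c$ and $z-z_{x,t}+\hat c$, whose costs are at most $3u/2$ and $1-u/2$. Maximality gives $1\le(3u/2)^{(k+1)/k}+1-u/2$, which is false for small $\kappa$.

Thus $|z_{x,r}|\gtrsim r^k$ for all vertices $x$ and all $r\le1$. A simplex meets at most $k+1$ disjoint balls, so the vertex set of $z$ is covered by $\lesssim2^{ik}$ balls of radius $2^{-i}$ for each $i\ge0$. By \eqref{eq-nu} and Lemma~\ref{lem-random}, with all $A_m$ empty, it carries maps as in \eqref{eq-g} with $e_i=1+i$. For large $b$ we have $g_b=\id$. All simplices of $z$ have diameter at most $1$, so Lemma~\ref{lem-homotopy} gives an outcome with
\[
z-\varphi_0z=\partial K_0z,\qquad|K_0z|+\#\varphi_0z\lesssim1 .
\]
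Each connected component of $\varphi_0z$ is a cycle of diameter $\lesssim1$. Coning each one off from one of its vertices gives $\Fill(z)\lesssim1$.
\end{proof}

\subsection{Moving a Chain into a Subset}

\begin{proposition}\label{prop-key}
Let $k\ge1$, let $Y$ be a subset of a metric space $E$, and let $\dd$ be defined by $m$-admissible sets $A_m\subset E$. For all $M,\delta>0$ there are $\eta>0$ and a bounded Lipschitz function $w$ on $E$, with $1\le w\le\dd^{\max\{k-2,0\}}$, such that the following holds. Let $c\in C_k(Y_\eta)$ satisfy $|c|_w\le M$ and $|\partial c|\le M$, and suppose that the simplices of $\partial c$ lie in $Y$ and have diameter at most $\eta$. Then there is $c^*\in C_k(Y)$ with
\[
\partial c^*=\partial c,\qquad|c^*|\le C(k,\gamma)\,|c|_w+\delta .
\]
\end{proposition}

\begin{proof}
If $k=1$, take $w=1$. Decompose $c$ into loops and paths between vertices of $\partial c$, discard the loops, and replace each path by one edge.

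Let $k\ge2$. Let $a$ be a large integer and put
\[
b=a^2,\qquad\eta=2^{-b},\qquad\dd_b(x)=\min\Big\{b,\ \inf_m\big(m+b2^bd(x,A_m)\big)\Big\},\qquad w=\dd_b^{\,k-2}.
\]
We write $o(1)$ for quantities that tend to $0$ as $a\to\infty$, at a rate depending only on $k$, $\gamma$ and $M$.

\emph{Step 1: covering numbers.} Among the $k$-chains $u$ on the vertex set of $\partial c$, choose one that minimizes $|\partial c-\partial u|+2^a|u|$. Put $z=\partial c-\partial u$. Then $|z|\le M$ and $|u|\le2^{-a}M$. In particular, all simplices of $z$ have diameter $o(1)$. We may assume that $z\ne0$.

We have $|z_{x,r}|\gtrsim r^{k-1}$ for every vertex $x$ of $z$ and all $r\le2^{-a}$. Indeed, otherwise Lemma~\ref{lem-thin}(1) with $\vartheta=1/2$ gives a cycle $z_{x,t}-\hat c$ whose removal lowers $|z|$ by at least $|z_{x,t}|/2$. By Lemma~\ref{lem-thin}(2), this cycle has a filling of cost at most $C|z_{x,t}|^{k/(k-1)}<2^{-a-1}|z_{x,t}|$. Adding the filling to $u$ contradicts minimality.

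Next, among the fillings of $z$ on the vertex set of $c$, let $c'$ minimize $|c'|_w$. Comparison with $c-u$ gives $|c'|_w\le|c|_w+o(1)$. By Lemma~\ref{lem-thin}(1) with $\vartheta=b^{2-k}/2$, we have $|c'_{x,r}|\gtrsim b^{-k^2}r^k$ whenever $x$ is a vertex of $c'$ and $B(x,r)$ contains no vertex of $z$.

Let $Y''\subset Y'$ be the vertex sets of $z$ and $c'$, and let $r\le2^{-a}$. The points of $Y'$ within distance $r/2$ of $Y''$ are covered by $\lesssim Mr^{1-k}$ balls of radius $r$ centered in $Y''$. The other points are covered by $\lesssim(M+1)b^{k^2}r^{-k}$ such balls centered in $Y'$. So, for large $a$, we can apply \eqref{eq-nu} to both $Y'$ and $Y''$ with $N_j\le2^{(k+1)j}$.

Let $\nu$ be the resulting measure on $Y'$, and put
\[
\ell_j(x)=-\log_2\nu(B(x,2^{-j})),\qquad D_j=1+\ell_j-\ell_{j-4}.
\]
The functions $\ell_j$ are nonnegative and nondecreasing in $j$, and $\ell_j\le(k+3)j$ for $j\ge a$. With $\Theta=4k+13$, telescoping gives
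\begin{equation}\label{eq-telescope}
\sum_{i=a}^jD_i(x)\le\Theta j\qquad(x\in Y',\ j\ge a).
\end{equation}
For $a\le j\le b$, let $g_j$ and $e_j$ be given by Lemma~\ref{lem-random} on $Y'$ with $\rho=2^{-j}$. Then $e_j\le D_j\le\Theta b$. If $\dd_b(x)<b$, then $d(x,A_m)<\eta$ for some $m\le\dd_b(x)$, and so $e_j(x)\le\dd_b(x)$. In all cases $e_j\lesssim\dd_b$, and hence
\begin{equation}\label{eq-e}
e_j^{\,k-1}\lesssim w\,D_j .
\end{equation}

\emph{Step 2: clusters of many sizes.} We construct a random partition of $Y'$ into clusters, each with a center and a level in $[a,b]$. Call $x$ \emph{$j$-good} if $D_j(x)\le4\Theta$. Let $Z_j$ be a maximal set of $j$-good points with mutual distances greater than $2\cdot2^{-j}$. A ball $B(x,4\cdot2^{-j})$ contains at most $2^{4\Theta}$ points of $Z_j$. Indeed, the balls of radius $2^{-j}$ around these points are disjoint subsets of $B(x,5\cdot2^{-j})$, and each carries at least the fraction $2^{-4\Theta}$ of its measure.

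For $j=a,\dots,b-1$ in turn, activate each point of $Z_j$ with probability $8k/j$, and choose $t_j$ uniformly in $[2\cdot2^{-j},3\cdot2^{-j}]$. All choices are independent. Go through the active points $y\in Z_j$ in a fixed order. The points of $B(y,t_j)$ that are still unassigned form a cluster of level $j$ with center $y$. At the end, group the remaining points by their image under an independent copy of $g_b$. These clusters have level $b$, and the image is the center. Every cluster of level $j$ lies within distance $16\gamma2^{-j}$ of its center.

By \eqref{eq-telescope}, a point $x$ is $i$-good for at least half of the integers $i\in[N,2N)$, for each $N\ge a$. At each such level below $b$, it lies in an active ball with probability at least $4k/N$. So it escapes a full block $[N,2N)$ with probability at most $\exp(-2k)$. Hence it is unassigned before level $j$ with probability $\lesssim(a/j)^{2k}$.

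Let $\sigma$ be a $k$-simplex in $Y'$ of diameter $s$. Let $\mathcal E_j$ be the event that $\sigma$ meets more than one cluster and that the least level among these clusters is $j$. If $s\le2^{-j}$, then
\begin{equation}\label{eq-cut}
\Prob(\mathcal E_j)\lesssim
\begin{cases}
(a/j)^{2k}\,j^{-1}\,2^js,&j<b,\\
(a/b)^{2k}\,b\,2^bs,&j=b.
\end{cases}
\end{equation}
Indeed, $x_\sigma$ must be unassigned before level $j$. For $j<b$, one of the boundedly many points $y\in Z_j\cap B(x_\sigma,4\cdot2^{-j})$ must in addition be active and satisfy $|t_j-d(y,x_\sigma)|\le s$. For $j=b$, the copy of $g_b$ must be nonconstant on $\sigma$.

\emph{Step 3: coning off the clusters.} Take $\varphi_j$ and $K_j$ from Lemma~\ref{lem-homotopy} on $Y'$, independently of the clusters. For a cluster $\alpha$ of level $j$ with center $y$, and a $(k-1)$-simplex $\tau$, put
\[
Q_\alpha\tau=y*\varphi_j\tau+K_j\tau .
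\]
Then $\partial Q_\alpha=\varphi_b$ on cycles. Suppose that $\tau$ is contained in a simplex $\sigma$ of diameter $s$, and that $\sigma$ meets a cluster $\alpha$ of level at least $j$. With the clusters fixed, Lemma~\ref{lem-homotopy} gives
\begin{equation}\label{eq-Q}
\|Q_\alpha\tau\|_\eta\lesssim(s+2^{-j})^k,\qquad
\Ex\,\|Q_\alpha\tau\|_\eta\lesssim s^k+s^{k-1}\sum_{i=j}^b2^{-i}e_i(\sigma)^{k-1}.
\end{equation}

Let $\alpha(\sigma)$ be the cluster of $x_\sigma$, and put $c''=\sum_\sigma c'_\sigma Q_{\alpha(\sigma)}\partial\sigma$. Then $\partial c''=\varphi_bz$, and
\[
c''=\sum_\sigma c'_\sigma\Psi\sigma+\sum_\tau z_\tau Q_{\alpha(\tau)}\tau,
\qquad\Psi\sigma=\sum_\tau\e_\tau\big(Q_{\alpha(\sigma)}\tau-Q_{\alpha(\tau)}\tau\big),
\]
where $\partial\sigma=\sum\e_\tau\tau$. By \eqref{eq-Q}, the sum over the simplices of $z$ satisfies $\Ex\|\cdot\|_\eta\lesssim M(o(1)+2^{-a}b^{k-1})=o(1)$.

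The chain $\Psi\sigma$ vanishes outside the disjoint events $\mathcal E_j$. On those with $s>2^{-j}$ we use the first bound in \eqref{eq-Q}. On the others we use the second bound, together with \eqref{eq-e} and \eqref{eq-cut}. This gives
\[
\Ex\,\|\Psi\sigma\|_\eta\lesssim s^k+s^kw(\sigma)\sum_{j=a}^{b-1}\frac{a^{2k}}{j^{2k+1}}\sum_{i=j}^b2^{j-i}D_i(\sigma)+s^k\Big(\frac ab\Big)^{2k}b^k .
\]
The last term equals $s^k$. The double sum is $\lesssim\sum_{i\ge a}a^{2k}i^{-2k-1}D_i(\sigma)$. This is $\lesssim1$, as one sees by applying \eqref{eq-telescope} at each vertex of $\sigma$ on the blocks $[2^la,2^{l+1}a)$. Therefore $\Ex\,\|c''\|_\eta\lesssim|c|_w+o(1)$.

\emph{Step 4: return to $Y$.} Let $\pi\colon Y'\to Y$ fix $Y''$ and move points by less than $\eta$. Then $|\pi c''|\le2^k\|c''\|_\eta$ and $\partial\pi c''=\pi\varphi_bz$.

Apply Lemma~\ref{lem-homotopy} once more, with $Y_0=Y''$ and indices $b\le i\le b'$. At index $b$ use the maps $\pi g_b^l|_{Y''}$, whose chain map is $\pi\varphi_b$. For $i>b$ use maps $Y''\to Y''$ from Lemma~\ref{lem-random}, for which $e_i\lesssim i$ by Step~1. Choose $b'$ so large that the last map is the identity. We obtain a chain $c'''$ in $Y$ with $\partial c'''=z-\pi\varphi_bz$ and
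\[
\Ex\,|c'''|\lesssim M\Big(o(1)+\sum_{i\ge b}2^{-i}i^{k-1}\Big)=o(1).
\]
For large $a$, some outcome of $c^*=u+\pi c''+c'''$ has the required properties.
\end{proof}

\section{$\N$-Approximation}\label{sec-approx}

We first approximate a current in a small ball, assuming that approximations of its boundary are given.

\begin{proposition}\label{prop-local}
Let $X$ have property $L_n$ at $o$. There are $\rho_1>0$ and $C=C(n,L)$ such that the following holds for $\rho\le\rho_1$ and $1\le k\le n$. Let $T\in\Ic{k}(X)$ be supported in $B(o,\rho)$, and let $\|T\|$ have a finite moment of order $k-2$. Let $z_i$ be singular $(k-1)$-cycles in $B(o,\rho)$ with $\sup_i|z_i|<\infty$ and $\M(\partial T-\qq{z_i})\to0$. Then, for every $\e>0$ and all large $i$, there are $N$ and a singular chain $p$ in $B(o,C\rho)$ with
\[
\partial p=\sd_Nz_i,\qquad\M(T-\qq p)<\e,\qquad|p|\le C\,\M(T)+1.
\]
If $X=l^\infty(J)$, the moment condition is not needed.
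\end{proposition}

\begin{proof}
Let $0<\delta<\min\{1,\rho\}$ and $q=\max\{k-2,0\}$. The space $\tilde X=X\times\R^k$ has property $L_n$ at $o$. Embed it isometrically in $E=l^\infty(\tilde X)$, and let $Y$ be the ball $B(o,2\rho)$ of $\tilde X$. Proposition~\ref{prop-mass}(2) gives a singular chain $p_0$ in $Y$ and a dimension function $\tilde\dd$, whose constant does not depend on $\delta$, with
\[
\int\tilde\dd^q\,d\|T-\qq{p_0}\|<\delta,\qquad|p_0|\le C\,\M(T).
\]
Let $M$ be a large constant multiple of $1+|\partial p_0|+\sup_i|z_i|$. Take $\eta$ and $w$ from Proposition~\ref{prop-key} for $Y$, $\tilde\dd$, $M$ and $\delta$.

For large $i$, (F3) gives $S\in\Ic{k}(E)$ with $\partial S=\qq{z_i}-\partial T$, $\spt(S)\subset Y_{\eta/2}$ and $\M(S)\sup w<\delta$. If $k=1$, then $\qq{z_i}=\partial T$ for large $i$ and we take $S=0$. Put
\[
R=T+S-\qq{p_0},\qquad z=z_i-\partial p_0.
\]
Then $\partial R=\qq z$ and $\int w\,d\|R\|<2\delta$. For arbitrarily large $N$, Lemma~\ref{lem-discretize} gives a filling $c\in C_k(Y_\eta)$ of $\ve\sd_Nz$ with $|c|_w\lesssim\delta$. If $N$ is large, Proposition~\ref{prop-key} turns it into a filling $c^*\in C_k(Y)$ with $|c^*|\lesssim\delta$. Lemma~\ref{lem-realize}(2) then gives a singular chain $p_1$ in $\tilde X$ with $\partial p_1=\sd_Nz$ and $|p_1|\lesssim\delta+O(1/N)$. For small $\delta$ and large $N$, the projection of $\sd_Np_0+p_1$ to $X$ is the required chain.

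If $X=l^\infty(J)$, take $E=\tilde X=X$, $w=1$ and $\eta=\rho$. Use Proposition~\ref{prop-mass}(1) for $p_0$, and apply Lemma~\ref{lem-realize} directly to $c$ in $B(o,3\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We decompose $T$ as in \cite{Go}. Cover $\spt(T)$ by finitely many balls $B(x_l,\rho_l/2)$ with $x_l\in\spt(T)$, such that $B(x_l,\rho_l)$ lies in a neighborhood of type (a) or (b). List those of type (a) first. For these we take the radius so small that Proposition~\ref{prop-local} applies at $x_l$ with radius $C\rho_l$, and that $C^2\rho_l<\e$. Put successively
\[
T_l=(T-T_1-\dots-T_{l-1})\rr B(x_l,t_l),\qquad t_l\in(\rho_l/2,\rho_l).
\]
By (F2), $T_l$ is integral for almost every $t_l$. For type (a), almost every slice also has a finite moment of order $n-2$. By Section~\ref{sec-dimfun} and induction, $\|T_l\|$ and $\|\partial T_l\|$ then have finite moments of order $n-2$ and $n-3$. Since $T=\sum T_l$, it suffices to approximate each $T_l$ inside $\spt(T)_\e$.

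Let $T_l$ be of type (a). If $n\ge2$, apply Proposition~\ref{prop-local} to $\partial T_l$, with $k=n-1$ and the zero cycles. This gives singular cycles $z_i$ in $B(x_l,C\rho_l)$ with bounded cost and $\M(\partial T_l-\qq{z_i})\to0$. If $n=1$, take $z_i=\partial T_l$. A second application, to $T_l$ and these cycles, gives chains in $B(x_l,C^2\rho_l)$ that converge to $T_l$ in normal mass.

By the last assertion of Proposition~\ref{prop-local}, the same argument proves the conclusion of the theorem for every compactly supported integral current in $l^\infty(J)$. Now let $T_l$ be of type (b), and embed $K=\spt(T_l)$ isometrically in such a space. By property $L$, the inclusion $K\to X$ has a Lipschitz extension $g\colon K_\eta\to X$. For small $\eta$ its image lies in $\spt(T)_\e$. Approximate $T_l$ in $K_\eta$ and push forward by $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-complete}]
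Let $q=\max\{n-2,0\}$, choose $\dd$ with $\int\dd^q\,d\|T\|<\infty$, and let $\delta>0$. Put $T_0=T$. Given $T_{i-1}$, choose a finite set $F_i$ such that $\dd^q\|T\|+\|\partial T_{i-1}\|$ has mass less than $4^{-i}\delta$ outside the $2^{-i}$-neighborhood of $F_i$. By (F2) there is $t\in(2^{-i},2^{1-i})$ such that $T_i=T_{i-1}\rr\{d(\cdot,F_i)\le t\}$ is integral and the slice $S_i$ satisfies $\int\dd^q\,d\|S_i\|\le2^{-i}\delta$.

Then $\N(T_i-T_{i-1})\le2^{1-i}\delta$. The limit is an integral current $T'=T\rr K$, where $K$ is closed and totally bounded, hence compact. We have $\N(T-T')\le2\delta$ and $\|\partial T'\|\le\|\partial T\|+\sum_i\|S_i\|$. So Theorem~\ref{thm-main} applies to $T'$.
\end{proof}

\section{Failure of $\N$-Approximation}

Fix $n\ge3$ and put $k=n-1$. Implicit constants may now depend on $n$ and on the fixed choices made below, but not on the index $j$.

\subsection{A Hyperbolic Building Block}

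We use the standard arithmetic manifolds with totally geodesic hypersurfaces, compare \cite{Mi}.

\begin{lemma}\label{lem-block}
There are integers $h\ge2$ and $A\ge1$, a number $\lambda>0$, a closed oriented hyperbolic $k$-manifold $M$, and a compact connected oriented hyperbolic $n$-manifold $W$ with totally geodesic boundary, with the following properties.
\begin{itemize}
\item[(1)] The components of $\partial W$ are the images of isometric embeddings $\iota_0,\dots,\iota_h$ of $M$, and $\partial[W]=\iota_1[M]+\dots+\iota_h[M]-\iota_0[M]$.
\item[(2)] For all large $j$ there is a connected covering $W_j\to W$ of finite degree $a_j$ such that $a_ja_{j+1}$ divides $Ah^j$, and every nontrivial element of $\pi_1(W_j)$ moves every point of the universal covering by more than $\lambda j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal O=\Z[\sqrt2]$, and let $\Hyp^n$ be the hyperboloid model for the form $x_1^2+\dots+x_n^2-\sqrt2x_0^2$. The Galois conjugate form is positive definite, and the group $\Gamma$ of isometries with entries in $\mathcal O$ is a cocompact lattice \cite{Bo}. For $N\ge3$, the normal subgroup $\Gamma(N)$ of matrices congruent to the identity modulo $N$ is torsion free and preserves orientation.

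Consider the hyperplanes $v^\perp$ with $v\in\Gamma(3)e_n$. The conjugates $v'$ of these vectors are bounded, so the family is locally finite. Distinct members have positive distance. Indeed, if $v^\perp$ has distance zero from $e_n^\perp$, then $|v_n|\le1$. Also $|v_n'|\le1$, so $v_n-1\in3\mathcal O$ has norm at most $4$ in absolute value. This forces $v_n=1$, and then $v=e_n$ by definiteness of the conjugate form.

Let $\Omega$ be the closure of a complementary region. By cocompactness it does not contain arbitrarily large balls, so it has at least three boundary hyperplanes. Choose a multiple $N$ of $3$ modulo which three of their normals $v\in\Gamma(3)e_n$ are distinct. All these normals are congruent to $e_n$ modulo $3$, so $\Gamma(N)$ cannot take one of them to the negative of one of them. Hence the three hyperplanes are inequivalent under $\Gamma(N)$, and the family projects to a closed embedded two-sided hypersurface of $\Hyp^n/\Gamma(N)$. By normality, all its components are isometric to the image $M$ of $e_n^\perp$.

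Cut along this hypersurface, and let $W$ be the piece covered by $\Omega$. It has $h+1\ge3$ boundary components. The reflection $x_1\mapsto-x_1$ induces an orientation reversing isometry of $M$, so the signs in (1) can be arranged.

Let $p$ be a prime factor of $h$ and let $m=\lfloor j/(6(n+1)^2)\rfloor$. Let $W_j$ correspond to $\pi_1(W)\cap\Gamma(p^m)$. Its degree divides
\[
|GL_{n+1}(\mathcal O/p^m\mathcal O)|=|GL_{n+1}(\mathcal O/p\mathcal O)|\,p^{2(n+1)^2(m-1)}.
\]
This gives the divisibility in (2), with $A=|GL_{n+1}(\mathcal O/p\mathcal O)|^2$. If $1\ne g\in\Gamma(p^m)$, then $g-1$ has a nonzero entry in $p^m\mathcal O$. Its conjugate is bounded, so its absolute value is $\gtrsim p^{2m}$. Thus $g$ moves a fixed base point by at least $2m\log p-C$. As $\Gamma(p^m)$ is normal in the cocompact group $\Gamma$, the same holds for all points, with a larger $C$.
\end{proof}

Let $\mathrm{vol}$ be the volume form of $M$, normalized to have integral $1$. There is a closed $k$-form $\theta$ on $W$ with
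\begin{equation}\label{eq-theta}
\iota_0^*\theta=\mathrm{vol},\qquad\iota_l^*\theta=\mathrm{vol}/h\quad(1\le l\le h),
\end{equation}
because $W$ is connected and the prescribed form has integral zero over $\partial W$.

\subsection{A Discrete Model}

Put $r_j=h^{-j/n}$.

\begin{lemma}\label{lem-model}
There are a compact metric space $\bar V=V\cup\{0\}$ in which the points of $V$ are isolated, chains $\tau_j\in C_n(V)$ and cycles $z_j\in C_k(V)$ for $j\ge j_0$, a homomorphism $\omega\colon C_k(\bar V)\to\R$, and $\kappa\in(0,1)$ with the following properties. Write $|v|=d(v,0)$, and call $\sigma\subset V$ \emph{small} if $\diam\sigma\le\kappa|v|$ for all $v\in\sigma$.
\begin{itemize}
\item[(1)] $\partial\tau_j=z_{j+1}-z_j$ and $\#\tau_j\lesssim jh^j$. The simplices of $\tau_j$ and $z_j$ have diameter $\lesssim r_j/j$, and their vertices satisfy $|v|\lesssim r_j$.
\item[(2)] $\omega$ vanishes on simplices that are not small, and $\omega(\partial\sigma)=0$ for every small $n$-simplex $\sigma$.
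\item[(3)] For $\sigma=[v_0,\dots,v_k]$ we have $|\omega(\sigma)|\lesssim|v_0|\cdots|v_k|$ and $|\omega(\sigma)|\lesssim\diam(\sigma)^k$.
\item[(4)] $\omega(z_j)=A$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The chains.} Choose smooth triangulations of $M$ and $W$ for which the maps $\iota_l$ are simplicial, and lift them to all coverings. For $1\le l\le h$, form the fiber product over $M$ of the coverings $\iota_l^*W_j$ and $\iota_0^*W_{j+1}$. Let $M_j$ be the disjoint union of these $h$ manifolds. It covers the part of $\partial W_j$ over $\iota_1,\dots,\iota_h$ with degree $a_{j+1}$, and the part $\iota_0^*W_{j+1}$ of $\partial W_{j+1}$ with degree $ha_j$.

For each $j\ge j_0$, attach the cylinder $[j,j+1]\times M_j$ to $W_j$ and $W_{j+1}$ by these two coverings. Cut it into $j$ equal layers, and triangulate each layer by the usual prisms. Let $V$ be the set of all vertices. The level $t(v)$ is $j$ on $W_j$ and is the first coordinate on the cylinders. Put
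\[
z_j=\frac{Ah^j}{a_j}\,[\iota_0^*W_j],\qquad
\tau_j=\frac{Ah^j}{a_j}\,[W_j]+\frac{Ah^j}{a_ja_{j+1}}\,\big[[j,j+1]\times M_j\big].
\]
The coefficients are integers, $\partial\tau_j=z_{j+1}-z_j$, and $\#\tau_j\lesssim jh^j$.

\emph{The metric.} Give an edge the length $r_j/j$ if the lower level of its endpoints lies in $[j,j+1)$. Join each $v$ to a new point $0$ by an edge of length $r(v)=h^{-t(v)/n}$, and take the path metric on $\bar V$. With $r(0)=0$, the function $r$ has Lipschitz constant $\lesssim1$, as one checks on edges. Hence $r(v)\lesssim|v|\le r(v)$. Every other point is at distance $\gtrsim r(v)/t(v)$ from $v$. So $\bar V$ is compact, the points of $V$ are isolated, and (1) holds.

\emph{The cochain.} Let $\sigma$ be small and $v\in\sigma$. Join $v$ to the other points of $\sigma$ by edge paths of length at most $2\kappa r(v)$. If $\kappa$ is small, these paths avoid $0$, satisfy $|t-t(v)|\le1/10$, and have $\lesssim\kappa\,t(v)$ edges.

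Choose an integer $j$ with $|t-j|\le4/5$ on $\sigma$. Collapsing the adjacent cylinders maps the paths to $W_j$. Lifting them gives a lift of the image of $\sigma$ to the convex set $\Omega\subset\Hyp^n$. For small $\kappa$ this lift has diameter less than $\lambda j/2$. By Lemma~\ref{lem-block}(2), a lift of such diameter is unique up to deck transformations. If $\sigma$ is a $k$-simplex, let $\tilde\sigma$ be the oriented straight simplex spanned by the lift, and put
\[
\omega(\sigma)=h^{-j}\int_{\tilde\sigma}\theta .
\]
On simplices that are not small, put $\omega=0$.

This does not depend on $j$. If both $j$ and $j+1$ are allowed, the paths stay in $(j,j+1)\times M_j$. Both straight simplices are then images of one straight simplex in the universal covering of a component of $M_j$, because $\partial W$ is totally geodesic. By \eqref{eq-theta}, both definitions give $h^{-j-1}$ times the integral of $\mathrm{vol}$ over that simplex.

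For a small $n$-simplex we may use the same $j$ and the same lift for all faces. So (2) follows from Stokes' theorem. Since $k\ge2$, straight $k$-simplices in $\Hyp^n$ have uniformly bounded volume \cite{Gr82}. Therefore $|\omega(\sigma)|\lesssim h^{-j}=r_j^{k+1}$. This gives (3), because $|v_i|\gtrsim r_j$, $\diam\sigma\gtrsim r_j/j$ and $r_jj^k\lesssim1$.

Finally, let $j_0$ be large. Then the simplices of $z_j$ are small, and the lifts used above are those of the simplices of the triangulation. Straightening preserves the fundamental class of the closed hyperbolic manifold $\iota_0^*W_j$, over which $\mathrm{vol}$ has integral $a_j$. This proves (4).
\end{proof}

\subsection{The Space}

Embed $\bar V$ isometrically in $l^\infty$, with $0$ at the origin. Let $K$ be its closed convex hull, which is compact, and put $s_0=\diam K$. Let $X$ be the set of triples $x=(y,s,m)$, where $y\in K$, $s\in[0,s_0]$, and $m$ is a probability measure on $\bar V\cap B(y,s)$. Write $m_v=m(\{v\})$, and put
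\[
u(x)=\big(\min\{s,|v|\}\,m_v\big)_{v\in V}\in l^1(V),\qquad
d(x,x')=|y-y'|+|s-s'|+\|u(x)-u(x')\|_{l^1}.
\]
This is a metric, since $m=\delta_y$ when $s=0$. The set of triples is compact for the weak topology on measures. The map $u$ is continuous for this topology, because the points of $V$ are isolated and those with $|v|\le\e$ contribute at most $\e$ to its norm. So $X$ is compact. It contains $\bar V$ isometrically via $v\mapsto(v,0,\delta_v)$. Let $o$ be the image of $0$.

For a signed measure $\xi$ on $\bar V$ and $r\ge0$, put $[\xi]_r=\sum_v\min\{r,|v|\}\,|\xi_v|$. For $x,x'\in X$ we have
\begin{equation}\label{eq-m}
[m-m']_r\le\|u(x)-u(x')\|_{l^1}+|r-s|+|r-s'| .
\end{equation}

\begin{lemma}\label{lem-extension}
Every $\lambda$-Lipschitz map from a compact set $F\subset\R^N$ to $X$ has a $C_N\lambda$-Lipschitz extension to $\R^N$. The components $y$ and $m$ of the extension take values in the convex hulls of their values on $F$.
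\end{lemma}

\begin{proof}
In this proof constants depend on $N$. Put $\delta(t)=d(t,F)$, and take a Whitney partition of unity $(\psi_i)$ on $\R^N\setminus F$. It has bounded overlap, and there are $t_i\in F$ such that $|\nabla\psi_i|\lesssim1/\delta$ and $|t-t_i|\lesssim\delta$ on $\spt\psi_i$. For $t\notin F$ put
\begin{gather*}
y(t)=\sum\psi_i(t)y(t_i),\qquad m(t)=\sum\psi_i(t)m(t_i),\\
s(t)=\min\Big\{s_0,\ \sum\psi_i(t)s(t_i)+C\lambda\delta(t)\Big\}.
\end{gather*}
The values $y(t_i)$ and $s(t_i)$ that occur at $t$ vary by $\lesssim\lambda\delta(t)$. So $m(t)$ is supported in $B(y(t),s(t))$ if $C$ is large. The maps $y$ and $s$ have Lipschitz constants $\lesssim\lambda$.

Let $t^*\in F$ be nearest to $t$. By \eqref{eq-m}, we have $[m(t_i)-m(t^*)]_{s(t)}\lesssim\lambda\delta(t)$ whenever $t\in\spt\psi_i$. It follows that $\|u(t)-u(t^*)\|_{l^1}\lesssim\lambda\delta(t)$. For $t'$ near $t$, it also follows that
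\[
\|u(t')-u(t)\|_{l^1}\le|s(t')-s(t)|+\sum_i|\psi_i(t')-\psi_i(t)|\,[m(t_i)-m(t^*)]_{s(t)}\lesssim\lambda|t'-t| .
\]
These two estimates show that $u$ has Lipschitz constant $\lesssim\lambda$ on $\R^N$.
\end{proof}

We need two regularity properties of $m$. First, each $m_v$ with $v\in V$ is a Lipschitz function on $X$. To see this, let $4\varrho=d(v,\bar V\setminus\{v\})$. If $r=\max\{s,s'\}\ge\varrho$, use \eqref{eq-m}. If $r<\varrho$ and $m_v\ne m'_v$, then one of the two measures is $\delta_v$ and the other does not charge $v$, so $|y-y'|\ge2\varrho$.

Second, consider the map
\[
b\colon X\to l^1(V),\qquad b(x)=(|v|\,m_v)_{v\in V}.
\]
It is locally Lipschitz on $X\setminus\{o\}$. This follows from \eqref{eq-m} where $s>0$, and $b$ is constant near each point of $V$. Moreover $\|b(x)\|_{l^1}\le|y|+s\le d(x,o)$.

\subsection{Stokes' Formula}

Let $G=\{x\in X: s\ge\kappa|y|/3\}$. For integer rectifiable currents $Z$ of dimension $k$ and $R$ of dimension $n$ in $X$, put
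\begin{align*}
\alpha(Z)&=\sum\omega[v_0,\dots,v_k]\;Z(m_{v_0},m_{v_1},\dots,m_{v_k}),\\
\beta(R)&=\sum\omega[v_0,\dots,v_k]\;(R\rr G)(1,m_{v_0},\dots,m_{v_k}).
\end{align*}
The sums run over $V^{k+1}$.

\begin{proposition}\label{prop-stokes}
Both series converge absolutely, with $|\alpha(Z)|\lesssim\M(Z)$ and $|\beta(R)|\lesssim\M(R)$. For every $P\in\LC_n(X)$ we have $\alpha(\partial P)=\beta(P)$.
\end{proposition}

\begin{proof}
Extend $\omega$ multilinearly to signed measures. Let $y\in K$, $r\ge0$ and $v_0,\dots,v_k\in\bar V\cap B(y,r)$. Lemma~\ref{lem-model} has three consequences.
\begin{itemize}
\item[(i)] $|\omega[v_0,\dots,v_k]|\lesssim\prod_{i=1}^k\min\{r,|v_i|\}$. Indeed, if this simplex is small, its diameter is at most $2\min\{r,|v_i|\}$ for every $i$.
\item[(ii)] If $r\ge\kappa|y|/3$, then $|\omega[v_0,\dots,v_k]|\lesssim\prod_{i=0}^k\min\{r,|v_i|\}$, because $|v_i|\lesssim r$.
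\item[(iii)] If $r<\kappa|y|/3$, then $\omega(\xi_0,\dots,\xi_k)=0$ for all signed measures $\xi_i$ on $\bar V\cap B(y,r)$ of total mass zero. Indeed, this set is finite and small. Fix a point $v$ in it and integrate the identity $\omega(\partial[v,v_0,\dots,v_k])=0$ against $\xi_0\otimes\dots\otimes\xi_k$. Every term that omits some $v_i$ integrates to zero.
\end{itemize}

Let $f=(y,s,m)$ be a Lipschitz map from a Euclidean domain to $X$. Almost everywhere, all $m_v$ are differentiable, and $\partial_lm_v=0$ unless $m_v>0$. By \eqref{eq-m} and Fatou's lemma, $[\partial_lm]_s\le\Lip(f)$ there. Apply this to the charts in (F1), extended by Lemma~\ref{lem-extension}. Together with (i) and (ii), it proves the absolute convergence and the mass bounds.

For the last assertion we may assume that $P=f_\#\qq{\Delta^n}$. Let $m^N$ be the piecewise affine interpolation of $m$ on the $N$-th edgewise subdivision of $\Delta^n$. Put
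\begin{align*}
\alpha_N&=\sum\omega[v_0,\dots,v_k]\;m^N_{v_0}\,dm^N_{v_1}\wedge\dots\wedge dm^N_{v_k},\\
\beta_N&=\sum\omega[v_0,\dots,v_k]\;dm^N_{v_0}\wedge\dots\wedge dm^N_{v_k}.
\end{align*}
These are piecewise polynomial forms, compatible along faces, with $d\alpha_N=\beta_N$. Hence $\int_{\partial\Delta^n}\alpha_N=\int_{\Delta^n}\beta_N$.

At a point $t$, put $r=s(t)+C\Lip(f)/N$. For a suitable $C$, the measure $m^N(t)$ and its derivatives are supported in $B(y(t),r)$. The derivatives have total mass zero, and $[\partial_lm^N]_r\lesssim\Lip(f)$ by \eqref{eq-m}. By (i)--(iii), the forms $\alpha_N$ and $\beta_N$ are bounded independently of $N$. By (iii), if $f(t)\notin G$, then $\beta_N(t)=0$ for large $N$.

The map $b\circ f$ is differentiable almost everywhere on $\Delta^n$, and the same holds for its restriction to each facet. Outside $f^{-1}(o)$ this follows from the Radon--Nikod\'ym property of $l^1$. At density points of $f^{-1}(o)$ the derivative exists and is zero, because $\|b\|_{l^1}\le d(\cdot,o)$. The subdivisions have uniformly nondegenerate shapes, so the interpolations of $b\circ f$ and their derivatives converge in $l^1$ almost everywhere. By Lemma~\ref{lem-model}(3), $\omega$ is a bounded multilinear form in the coordinates $|v|m_v$. Thus $\alpha_N$ and $\beta_N$ converge almost everywhere to the same expressions with $m$ in place of $m^N$. Dominated convergence gives $\alpha(\partial P)=\beta(P)$.
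\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
By Lemma~\ref{lem-extension}, $X$ is Lipschitz $l$-connected for all $l$. In particular its metric is bi-Lipschitz equivalent to the induced length metric, which is geodesic. All other assertions are bi-Lipschitz invariant, so we may keep the metric $d$.

Construct $\Lambda$ on $C_*(\bar V)$ in degrees at most $n+1$ as in Lemma~\ref{lem-realize}, using the extensions of Lemma~\ref{lem-extension}. On $\Lambda\sigma$, the component $y$ lies in the convex hull of $\sigma$, and $m$ is supported in $\sigma$. For a $k$-simplex $\sigma$ in $V$, the map $m\circ\Lambda\sigma$ is a face preserving Lipschitz map to the simplex of probability measures on $\sigma$. So it has degree one. The form $m_{v_0}\,dm_{v_1}\wedge\dots\wedge dm_{v_k}$ has integral $1/(k+1)!$ over that simplex, and hence $\alpha(\qq{\Lambda\sigma})=\omega(\sigma)$. In particular, $Z_j=\qq{\Lambda z_j}$ satisfies
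\[
\alpha(Z_j)=A .
\]

By Lemma~\ref{lem-model}(1),
\begin{equation}\label{eq-mass}
\M(\qq{\Lambda\tau_i})\lesssim ih^i(r_i/i)^n=i^{1-n},\qquad
\M(\qq{\Lambda(0*\tau_i)})\lesssim ih^ir_i^{n+1}=ir_i .
\end{equation}
Both bounds are summable, since $n\ge3$. So we can define the integer rectifiable currents
\[
T_j=-\sum_{i\ge j}\qq{\Lambda\tau_i},\qquad
T=T_{j_0}-\qq{\Lambda(0*z_{j_0})},\qquad
S=-\sum_{i\ge j_0}\qq{\Lambda(0*\tau_i)} .
\]

We claim that $\partial T_j=Z_j$ and $\partial S=T$. The boundaries of the partial sums telescope, leaving the error terms $\qq{\Lambda z_i}$ and $\qq{\Lambda(0*z_i)}$, whose supports shrink to $o$. By locality, both identities hold on all tuples $(f,\pi_1,\dots)$ in which $\pi_1$ is constant near $o$. Every Lipschitz function is a pointwise limit of such functions with bounded Lipschitz constants. So the claim follows from the continuity axiom. Thus $T_j$, $T$ and $S$ are integral, and $T$ is a cycle.

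We have $\M(T_j)\lesssim j^{2-n}\to0$. On the other hand, if $P\in\LC_n(X)$ and $\partial P=Z_j$, then $A=\alpha(\partial P)=\beta(P)\lesssim\M(P)$. This proves (4).

The homomorphism $\Phi(R)=\alpha(\partial R)-\beta(R)$ on $\I_n(X)$ vanishes on $\LC_n(X)$ and satisfies $|\Phi(R)|\lesssim\N(R)$. Since $T-T_j\in\LC_n(X)$, we have $\Phi(T)=\Phi(T_j)=A-\beta(T_j)$ for every $j$. Letting $j\to\infty$ gives $\Phi(T)=A$. Hence $\N(T-P)\gtrsim A$ for all $P\in\LC_n(X)$, which is (1).

Finally, in the coordinates $(y,s,u)$, the image of each $\Lambda\sigma$ lies in a normed space of dimension at most $2n+5$. So these images are uniformly doubling. The terms of $T$ and $S$ with index at most $j$ involve at most $2^{Cj}$ simplices. By Section~\ref{sec-dimfun}, there is a dimension function with $\dd\lesssim j$ on their images, for every $j$. Now (2) and (3) follow from \eqref{eq-mass}.
\end{proof}

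\end{document}
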